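# Minimal bigraphs in $\mathbb H^2\times\mathbb R$: all topological types, and all conformal types in genus zero

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every open orientable surface is homeomorphic to a properly embedded minimal bigraph in $\mathbb H^2\times\mathbb R$. If the topology is infinite, all annular ends can be taken asymptotic to vertical planes. In genus zero we also determine the possible conformal types: they are exactly the complements of the proper closed subsets of a circle with at least two points.

## 1. Introduction

A **bigraph** is a connected, properly embedded minimal surface $\Sigma\subset\mathbb H^2\times\mathbb R$, invariant under $t\mapsto -t$, such that $\Sigma\cap\{t>0\}$ is the graph of a smooth function over a nonempty open subset of $\mathbb H^2$. An annular end is **vertical planar** if it has a conformal coordinate $w=x+iv$, $|w|>\rho$, in which the embedding is smoothly asymptotic to $(\eta(x),v)$ for some unit-speed geodesic $\eta$.

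### Known results

- Rodríguez [R] constructed genus zero bigraphs with infinitely many vertical planar ends and any finite or countable number of limit ends. Each limit end can be prescribed to be left, right or two-sided.
- Martín and Rodríguez [MR] proved the strongest extension of [R] that I know. Every non-simply connected planar domain is *homeomorphic* to a parabolic bigraph whose annular ends are vertical planar and whose ends have disjoint limit sets.
- Martín, Mazzeo and Rodríguez [MMR] constructed embedded examples of each finite genus with a large finite number of vertical planar ends. Castro-Infantes and Manzano [CM] gave Alexandrov-embedded examples of genus one with any finite number $k\ge3$ of ends. See [CR] for a recent account of the finite total curvature case.
- Coskunuzer [C] realized every open orientable surface as a properly embedded area-minimizing surface. His construction gives neither bigraphs nor vertical planar ends, and it does not control the conformal type.

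### New results

**Theorem 1 (topology).** *Every connected open orientable surface $S$ is homeomorphic to a bigraph of bounded curvature. If $S$ has infinite topological type, all annular ends can be taken vertical planar. If $S$ has infinitely many ends and all its isolated ends are annular, the bigraph can in addition be taken parabolic.*

The last hypothesis is plainly necessary for a surface to have a limit end and only vertical planar non-limit ends, as in [R]. So Theorem 1 finds all topological types of such surfaces, in every genus, finite or infinite.

For a closed subset $K$ of the unit circle $S^1$, write $D_K=\widehat{\mathbb C}\setminus K$. Call $K$ *admissible* if $K\ne S^1$ and $K$ has at least two points.

**Theorem 2 (conformal type).** *A Riemann surface of genus zero is conformally equivalent to a bigraph if and only if it is conformally equivalent to $D_K$ for an admissible $K$. For each such $K$, the conformal embedding of $D_K$ can be chosen so that:*

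1. *the curvature is bounded;*
2. *the isolated points of $K$ are vertical planar ends, whose asymptotic planes occur in the cyclic order of $K$;*
3. *distinct ends have disjoint limit sets in $\overline{\mathbb H^2}\times[-\infty,\infty]$.*

Countable sets $K$ give the theorems of [R]. Sets of capacity zero give the theorem of [MR]. But $K$ may also be, for example, any Cantor set in $S^1$, including one of positive length.

Theorem 2 rests on a classification. Let $h$ be a positive harmonic function on the unit disc that vanishes on $S^1\setminus K$. By reflection, $h=\operatorname{Im}f$ with $f$ holomorphic on $D_K$. We say that $h$ has **collars of height $\tau$** if, for each arc $I$ of $S^1\setminus K$, the function $f$ maps the component of $\{|h|<\tau\}$ containing $I$ biholomorphically onto $\{|\operatorname{Im}w|<\tau\}$.

**Theorem 3 (height functions).** *Let $K$ be admissible and $h$ as above. The following are equivalent.*

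- *$h$ has collars of some height $\tau>0$.*
- *There is a complete conformal minimal immersion $(F,h):D_K\to\mathbb H^2\times\mathbb R$ of bounded curvature such that $F(1/\bar z)=F(z)$ and $F$ is a local diffeomorphism on the disc.*

*The map $F$ is unique up to isometries of $\mathbb H^2$. The immersion is a proper embedding if and only if it is a proper embedding on each arc of $S^1\setminus K$. This always holds if $\tau\ge\pi/2$, and the constant $\pi/2$ is sharp.*

### Method and credits

Instead of conjugating Jenkins–Serrin graphs, we prescribe the Riemann surface and the height function and solve for the rest. The sinh-Gordon description is standard [HST]. The existence proof adapts Wan's use of sub- and supersolutions [W]. The embeddedness proof uses the relation between harmonic maps and convex spacelike surfaces in Minkowski space [CT, W]; compare the singular examples in [BS]. Splitting ends one at a time follows [MR], and joining pieces along planar ends follows [MMR].

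Besides standard elliptic theory and classical theorems, we use two results.

- *Curvature estimate* (Schoen; see [RST]). A stable two-sided immersed minimal surface in $\mathbb H^2\times\mathbb R$ satisfies $|II|\le C(\delta)$ at the centre of any relatively compact intrinsic ball of radius $\delta$ in its interior.
- *Classification of surfaces* [Ri]. An open orientable surface is determined by its genus and the pair $(E,E_g)$, where $E$ is its space of ends and $E_g$ is the closed subset of nonplanar ends.

## 2. Half surfaces

A **half surface** $(R,h)$ is a connected Riemann surface $R$ with nonempty border, together with a continuous function $h$ that is positive and harmonic in the interior $R^\circ$ and zero on the border. The components of the border are called **necks**.

Let $M$ be the double of $R$. Extend $h$ to an odd harmonic function on $M$. Let $dw=dx+i\,dv$ be the holomorphic 1-form with $v=h$. By Hopf's lemma, its zero set $Z$ misses the necks. We say that $(R,h)$ has *collars of height $\tau$* if $w$ maps each component of $\{h<\tau\}\subset R$ that contains a neck biholomorphically onto $\mathbb R\times[0,\tau)$ or onto some $(\mathbb R/L\mathbb Z)\times[0,\tau)$.

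**Lemma 2.1.** *If $R$ is simply connected, then $M\cong D_K$ for a nonempty closed $K\subsetneq S^1$, with $R^\circ$ corresponding to the unit disc.*

*Proof.* Since $R^\circ$ carries a nonconstant positive harmonic function, it maps conformally onto the disc. This map extends to $M$ by reflection. The extension is open and is injective over the complement of $S^1$, so it is injective. By the maximum principle, $M$ is not compact. ∎

A **realization** of $(R,h)$ is a conformal minimal immersion $X=(F,h):M\to\mathbb H^2\times\mathbb R$ such that $F$ is even and is an orientation-preserving local diffeomorphism on $R^\circ$.

Put $\sigma(\omega)=\sinh\omega\cosh\omega$. A **solution** on $(R,h)$ is an odd function $\omega$ on $M\setminus Z$, nonnegative on $R$, such that
$$\omega_{xx}+\omega_{vv}=\sigma(\omega)\tag{1}$$
and such that $u=\omega+\log|dw/dz|$ is smooth near $Z\cap R$ in a local coordinate $z$. In terms of $u$, equation (1) reads
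$$\Delta_z u=\tfrac14\left(e^{2u}-|dw/dz|^4e^{-2u}\right).\tag{2}$$
Both right-hand sides are increasing in the unknown, so the comparison principle applies.

The metric $g_\omega=\cosh^2\omega\,|dw|^2$ is smooth on $M$. We call $\omega$ *complete* if $g_\omega$ is complete. If $\omega\not\equiv0$, the strong maximum principle gives $\omega>0$ in $R^\circ$ and $\omega_v>0$ on the necks.

We view $\mathbb H^2$ as the upper hyperboloid in Minkowski space $\mathbb R^{2,1}$.

**Lemma 2.2.** *Every realization has induced metric $g_\omega$ for a nonzero solution $\omega$. The vertical component of its unit normal is $\nu=\tanh\omega$. Off $Z$ there is a positive orthonormal frame $e_1,e_2$ of $T_F\mathbb H^2$ such that, with $\theta=-\omega_v\,dx+\omega_x\,dv$,*
$$\begin{aligned}dF&=\cosh\omega\,dx\,e_1+\sinh\omega\,dv\,e_2,\\ de_1&=\cosh\omega\,dx\,F+\theta\, e_2,\qquad de_2=\sinh\omega\,dv\,F-\theta\, e_1.\end{aligned}\tag{3}$$
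*If $R$ is simply connected, every nonzero solution comes from a realization, unique up to orientation-preserving isometries of $\mathbb H^2$.*

*Proof.* Let $X$ be a realization with metric $g$. Then $\nu$ is the Jacobian of $F$, so it is odd and is positive on $R^\circ$. Write $\nu=\tanh\omega$. From $|\nabla h|^2=1-\nu^2$ we get $g=g_\omega$, and hence
$$F^*g_{\mathbb H^2}=g_\omega-dh^2=\cosh^2\omega\,dx^2+\sinh^2\omega\,dv^2.$$
This metric has curvature $-1$ exactly when (1) holds, and (3) are its structure equations. The identity $e^\omega=(1+\nu)\cosh\omega$ gives the condition at $Z$.

Conversely, for a nonzero solution, $g_\omega-dh^2$ is a smooth hyperbolic metric on $R^\circ$. Let $F$ be its developing map. The system (3) is integrable by (1), and it is invariant under $v\mapsto-v$. So it extends $F$ smoothly and evenly across the necks. By (3), $F$ is harmonic and $(F,h)$ is a conformal immersion. ∎

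We record three consequences.

- On each neck, $F$ has unit speed and bends towards $-e_2$ with geodesic curvature $\omega_v>0$.
- $\Delta_{g_\omega}F=(1+\nu^2)F$.
- The Gauss curvature is $-\nu^2-\frac12|II|^2=-\tanh^2\omega-(\omega_x^2+\omega_v^2)/\cosh^4\omega$.

For $T>0$, let $W_T$ solve $W''=\sigma(W)$ with $W(0)=0$ and $W\to+\infty$ at $T$. Its initial slope $\kappa_T$ is determined by
$$T=\int_0^\infty(\sinh^2W+\kappa_T^2)^{-1/2}\,dW.$$
So $\kappa_T$ is continuous and strictly decreasing in $T$, and $\kappa_{\pi/2}=1$. Also $\int_0^T\cosh W_T=\infty$.

**Lemma 2.3.** *Let $\omega$ be a smooth function satisfying (1) on a domain in the $w$-plane.*

(a) *If the domain is $|w|<r$, then $e^{2|\omega(0)|}\le1+16/r^2$.*

(b) *If the domain is $|v|<T$ and $\omega$ is odd in $v$, then $\omega\le W_T(v)$ for $0\le v<T$. In particular $\omega_v\le\kappa_T$ on $v=0$.*

(c) *There is an absolute constant $T_0\in(1,\pi/2)$ with the following property. If the domain is $\{|v|<2\}\setminus\{x=0,\ |v|\ge T_0\}$ and $\omega$ is odd in $v$, then $\omega_v\le1$ on $v=0$.*

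*Proof.* (a) This is a Keller–Osserman bound. Put $\rho=4r/(r^2-|w|^2)$ and $c^2=1+r^2/16$. Then $\Delta\log\rho=\rho^2/4$ and $(c^2-1)\rho^2\ge1$. So $\log(c\rho)$ is a supersolution that is infinite on the boundary. Compare it with $\pm\omega$.

(b) Let $T'<T$. By (a), $\omega$ is bounded on $0\le v\le T'$. If $\omega-W_{T'}(v)-\varepsilon\cosh x$ were positive somewhere, it would have a positive interior maximum. Since $\sigma'\ge1$, its Laplacian would be positive there, which is impossible. Let $\varepsilon\to0$ and $T'\to T$.

(c) Otherwise take counterexamples with $T_0\uparrow\pi/2$, and translate the bad points to the origin. By (a), a subsequence converges on $\{|v|<2\}$ minus at most two vertical slits starting at $|v|=\pi/2$. The limit has $\omega_v(0)\ge1$. By (b) and Hopf's lemma, it equals $W_{\pi/2}$ on $0\le v<\pi/2$. But it is finite on the line $v=\pi/2$ away from the slit, a contradiction. ∎

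**Lemma 2.4.** *Suppose an end of a realization has a symmetric neighbourhood on which $w$ is a coordinate with range $\{|w|>\rho\}$. Then the end is vertical planar.*

*Proof.* By Lemma 2.3(a) and interior estimates, $\omega$ and all its derivatives are $O(|w|^{-2})$. By (3), the frame $(F,e_1,e_2)(x,v)$ converges as $v\to+\infty$. The limit solves (3) with $\omega=0$, so $\eta(x)=\lim F(x,v)$ is a unit-speed geodesic. For $v\ge0$,
$$\operatorname{dist}(F(x,\pm v),\eta(x))\le\int_v^\infty\sinh\omega(x,s)\,ds=O(1/|w|).$$
The frames approach each other in the same way, so (3) gives convergence of all derivatives. ∎

## 3. Existence and uniqueness

**Proposition 3.1.** *A half surface with collars of height $\tau>0$ has exactly one complete solution $\omega$, and $g_\omega$ has bounded curvature.*

*Moreover, let $\omega'\ge0$ satisfy (1) on a closed domain $D\subset R$. Suppose that $\omega'-\omega$ is smooth on $D$ and nonpositive on the frontier of $D$ in $M$. Then $\omega'\le\omega$ on $D$.*

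*Proof.* Let $V$ be the union of the lower halves $\{h\le\tau/2\}$ of the collars. It is closed in $R$, and its frontier in $R$ consists of their midlines $h=\tau/2$.

**Step 1: complete solutions have bounded curvature.** We may assume $\omega\not\equiv0$. Realize $\omega$ on the universal cover of $R$. On $V$, Lemma 2.3(a) bounds $\omega$ and hence its gradient. Points outside $V$ are at distance more than $\tau/2$ from the necks. The interior is stable, because $\nu$ is a positive Jacobi function there. So the curvature estimate applies at those points.

**Step 2: comparison and uniqueness.** Let $\omega$ be complete. Put $\varphi=(\omega'-\omega)_+$ on $D$, and extend it by zero to $M$. We work in the metric $g_\omega$. Where $\varphi>0$,
$$\Delta\varphi=\frac{\cosh(\omega+\omega')}{\cosh^2\omega}\sinh\varphi\ge\frac{\varphi^3}{6}.$$
Multiply by $\chi^q\varphi^{q-3}$, where $q\ge6$ and $\chi\ge0$ is a cutoff function. Integrating by parts and completing the square gives
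$$\frac16\int(\chi\varphi)^q\le\frac{q^2}{4(q-3)}\int(\chi\varphi)^{q-2}|\nabla\chi|^2.$$
By Hölder's inequality, $\|\chi\varphi\|_q\le\sqrt{3q}\,\|\nabla\chi\|_q$.

Take $\chi=1$ on a ball $B_q$ of radius $q$, with support in $B_{2q}$ and $|\nabla\chi|\le1/q$. By Step 1 and volume comparison, $\operatorname{Area}(B_{2q})\le e^{Cq}$. Hence
$$\|\varphi\|_{L^q(B_q)}\le e^C\sqrt{3/q}.$$
Letting $q\to\infty$ gives $\varphi=0$. The case $D=R$ gives uniqueness.

**Step 3: existence.** By uniqueness, a complete solution on the universal cover of $R$ descends to $R$. So assume that $R$ is simply connected. By Lemma 2.1 and a Möbius transformation, we may take $M\subset\mathbb C$, with $R^\circ$ the half-plane $y=\operatorname{Im}z>0$ and $w=f(z)$. Set
$$a=\min(2,\tau/\pi),\qquad\omega_-=\log\frac a{y|f'|},\qquad\omega_+=\log\frac{2+h}{y|f'|}.$$

The Schwarz–Pick lemma gives $y|f'|\le h$, so $\omega_+\ge\max(\omega_-,0)$. Applied to the inverse of $f$ on a collar, it gives $1/(y|f'|)\le\pi/\tau$ on the midline. So $\omega_-\le0$ on all midlines.

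The function $\log(a/y)$ is a subsolution of (2), because its Laplacian is $1/y^2\ge a^2/(4y^2)$. The function $u_+=\log((2+h)/y)$ is a supersolution, because
$$\Delta u_+\le\frac1{y^2}\le\frac{(2+h)^2-h^2}{4y^2}\le\tfrac14\left(e^{2u_+}-|f'|^4e^{-2u_+}\right).$$

Define $\beta=0$ on $V$ and $\beta=\max(\omega_-,0)$ on $R\setminus V$, and extend $\beta$ oddly. It is continuous off $Z$. Exhaust $M$ by symmetric, relatively compact, smooth domains $M_n$ whose boundaries miss $Z$.

On $M_n$, solve (1) with the prescribed singularities and with boundary values $\beta$. After subtracting a fixed odd function with those singularities, this is a Dirichlet problem $\Delta\phi=G(z,\phi)$ with $G$ smooth and increasing in $\phi$. It has a unique solution. The resulting $\omega_n$ is odd by uniqueness.

On $M_n\cap R$, comparison gives first $0\le\omega_n\le\omega_+$, and then $\omega_n\ge\omega_-$ off $V$. Near the necks, Lemma 2.3(a) bounds $\omega_n$. Hence a subsequence converges to a solution with $\omega\ge\beta$ on $R$. Its metric satisfies
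$$g_\omega\ge|dw|^2\quad\text{on }R,\qquad g_\omega\ge\frac{a^2|dz|^2}{4y^2}\quad\text{on }R\setminus V.$$

Consider a path of finite length in $R$. If it meets $V$ at arbitrarily late times, it eventually stays in the part $h\le3\tau/4$ of one collar, and it converges by the first inequality. Otherwise it converges by the second. So $\omega$ is complete. ∎

## 4. Embeddedness is decided on the necks

**Lemma 4.1.** *A unit-speed curve $\gamma:\mathbb R\to\mathbb H^2$ with curvature $|\kappa|\le1$ is a proper embedding.*

*Proof.* Fix $s_0$ and put $\phi=-\langle\gamma,\gamma(s_0)\rangle=\cosh\operatorname{dist}(\gamma,\gamma(s_0))$. Since $\gamma''=\gamma+\kappa n$ for a unit normal $n$, we have $\phi''\ge\phi-\sqrt{\phi^2-1}>0$. So $\phi$ is strictly convex, with its minimum at $s_0$. ∎

**Proposition 4.2.** *Let $X=(F,h)$ be a complete realization of a half surface with collars of height $\tau>0$. Suppose that $\pi_1(R)$ is normally generated by the closed necks, and that $F$ is a proper embedding on each neck. Then $X$ is a proper embedding onto a bigraph.*

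*Proof.* The image of each neck $\Gamma$ separates $\mathbb H^2$. Let $C_\Gamma$ be the closed side towards which it bends. This set is closed, connected and locally convex, hence convex. Glue each $C_\Gamma$ to $R$ along $\Gamma$. This gives a surface $\widehat R$ without boundary. Extend $F$ to $\widehat R$ by the inclusions $C_\Gamma\subset\mathbb H^2$.

**Step 1: a spacelike surface.** Consider the $\mathbb R^{2,1}$-valued 1-form
$$\alpha=\sinh\omega\,dx\,e_1+\cosh\omega\,dv\,e_2$$
on $R$. It equals $-J\circ dF\circ j$, where $J$ and $j$ are the complex structures of $\mathbb H^2$ and $R$, so it is smooth at $Z$. It is closed by (3), and it vanishes along the necks. By the hypothesis on $\pi_1(R)$, we have $\alpha=dP$, where $P$ takes a constant value $P_\Gamma$ on each neck.

Define $Y:\widehat R\to\mathbb R^{2,1}$ by $Y=F+P$ on $R$ and $Y=F+P_\Gamma$ on $C_\Gamma$. On $R$,
$$dY=e^\omega(dx\,e_1+dv\,e_2).$$
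Thus $Y$ is a spacelike immersion with unit normal $F$ on each piece. Its metric is $e^{2\omega}|dw|^2\ge g_\omega$ on $R$, and is hyperbolic on $C_\Gamma$. The form $\langle dF,dY\rangle$ is positive definite off the necks.

This metric on $\widehat R$ is complete. Indeed, passing from one neck to another through $R$ costs length at least $2\tau$. So a path of finite length eventually meets at most one $C_\Gamma$. If it returns to $C_\Gamma$ at arbitrarily late times, it converges, because its $F$-image has finite length and $C_\Gamma$ is closed. Otherwise it eventually lies in $R$ and converges there.

**Step 2: $F$ maps $\widehat R$ homeomorphically onto a convex open set.** Project $Y$ to $\mathbb R^2$ by dropping the time coordinate. The result is a local diffeomorphism on each piece. Along a neck, the two pieces have the same tangent plane and opposite inner conormals $\pm e_2$. So the projection is a local homeomorphism on $\widehat R$. It does not decrease lengths, so by completeness it is a covering map, and hence a homeomorphism onto $\mathbb R^2$.

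Therefore $Y(\widehat R)$ is the graph of a $C^1$ function $\Psi$ on $\mathbb R^2$, and $\nabla\Psi$ is $F$ written in the Klein model. Off the locally finite family of neck curves, the Hessian of $\Psi$ is a positive multiple of $\langle dF,dY\rangle$. Thus $\Psi$ is convex on almost every line, and so it is convex.

If $\nabla\Psi$ took the same value at two points, it would be constant on the segment between them. That segment would then lie in a single neck, where $F$ is injective. So $F$ is injective. By invariance of domain, it is a homeomorphism onto an open set $\widehat\Omega$.

If $\xi$ is interior to the convex hull of $\nabla\Psi(\mathbb R^2)$, then $\Psi(\zeta)-\xi\cdot\zeta$ tends to $+\infty$ at infinity. It has a minimum, so $\xi$ is a value of $\nabla\Psi$. Hence $\widehat\Omega$ is convex.

It follows that $X$ is injective and that $X(R^\circ)$ is a graph.

**Step 3: properness.** Suppose that $p_n$ diverges in $R$, that $h(p_n)$ is bounded, and that $F(p_n)\to q\in\mathbb H^2$. Since $R$ is closed in $\widehat R$, we have $q\in\partial\widehat\Omega$. Let $\eta$ be a supporting geodesic of $\widehat\Omega$ at $q$, and put
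$$\ell=\sinh\operatorname{dist}(F,\eta)>0.$$
This is a linear function of $F$, so $\Delta\ell=(1+\nu^2)\ell$ on $M$. The surface $M$ is complete and has bounded second fundamental form. Harnack's inequality and interior estimates therefore give the second inequality in
$$|\nu|\le|\nabla\ell|\le C\ell.\tag{4}$$
The first holds because $dF$ has singular values $1$ and $|\nu|$.

By (4), both $\ell$ and $\nu$ tend to zero uniformly on intrinsic balls of any fixed radius about $p_n$. Descend from $p_n$ to a neck along $x=\text{const}$. This path has bounded length, and the length of its $F$-image tends to zero. So we may assume that $p_n$ lies on a neck $\Gamma_n$.

The arcs of $F(\Gamma_n)$ of length $2$ centred at $F(p_n)$ have bounded curvature and approach $\eta$. A subsequence converges in $C^1$ to an arc of $\eta$ centred at $q$. Let $\gamma$ be a unit-speed geodesic segment from $q$ into $\widehat\Omega$. Then $\sinh\operatorname{dist}(\gamma(s),\eta)=c\sinh s$ with $c>0$, and $F(\Gamma_n)$ meets $\gamma$ at parameters $s_n\to0^+$.

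Each $C_\Gamma$ is closed and misses $q$, so infinitely many $\Gamma_n$ are distinct. View $h$ as a continuous function on $\widehat\Omega$ that vanishes exactly on the sets $C_\Gamma$. Between two distinct necks, $h\circ\gamma$ has a positive local maximum. Such maxima occur at arbitrarily small $s$. At each of them, the horizontal vector $\gamma'(s)$ is tangent to the surface. Then (4) gives
$$c\cosh s\le|\nabla\ell|\le Cc\sinh s,$$
which is false for small $s$. ∎

## 5. Genus zero

### Proof of Theorem 3

Suppose that $h$ has collars of height $\tau$. Proposition 3.1 gives a unique complete solution. It is nonzero: otherwise $f:D_K\to\mathbb C$ would be a covering map, and $K$ would be a single point. Lemma 2.2 now gives the existence and uniqueness of $F$.

Conversely, suppose the immersion is complete and $|II|\le\lambda$, where $\lambda>0$. Then $|\nabla\nu|\le\lambda$. Within distance $1/(2\lambda)$ of the necks we therefore have $|\nu|\le\frac12$ and $g\le\frac43|dw|^2$. By completeness, $f$ maps each neck isometrically onto $\mathbb R$. Its inverse continues analytically along all vertical segments with $|v|<\tau:=1/(4\lambda)$, because their lifts have length less than $1/(2\lambda)$. This gives a holomorphic right inverse of $f$ on the strip. Its image is open and closed in $\{|h|<\tau\}$, so it is the required collar.

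The embeddedness criterion is Proposition 4.2. If $\tau\ge\pi/2$, the criterion holds by Lemmas 2.3(b) and 4.1.

For $\tau<\pi/2$, take $R=\mathbb R\times[0,\tau)$ and $h=v$, so that $K$ is an arc. The complete solution is $W_\tau(v)$. The neck has constant curvature $\kappa_\tau>1$, so it covers a circle infinitely many times. Thus $\pi/2$ is sharp. ∎

### Proof of Theorem 2: existence

Let $P_a(z)=(1-|z|^2)/|a-z|^2$, and define
$$h=\sum_I|a_I-b_I|\,(P_{a_I}+P_{b_I}).$$
The sum is over the arcs $I$ of $S^1\setminus K$, with endpoints $a_I\ne b_I$. It converges because $\sum|a_I-b_I|\le2\pi$, and $h$ vanishes on $S^1\setminus K$. On the hyperbolic geodesic from $a$ to $b$ we have $P_aP_b=4/|a-b|^2$. Hence $h\ge4$ on the geodesic spanning any $I$.

*We claim that $h$ has collars of height $4$.* Map the disc to the upper half-plane so that $I=(0,\infty)$. Then
$$f(z)=c+\alpha z+\int_{(-\infty,0]}\frac{1+sz}{s-z}\,d\mu(s),$$
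where $c$ is real, $\alpha>0$, and $\mu$ is a finite positive measure with $\mu(\{0\})>0$.

On $Q=\{\operatorname{Re}z>0\}$ we have $|\arg(z/(z-s)^2)|\le|\arg z|$ for $s\le0$. So $\operatorname{Re}(zf'(z))>0$. Thus the derivative of $f\circ\exp$ has positive real part on a convex strip, and $f$ is injective on $Q$.

By dominated convergence, within $Q$ we have $f\sim\alpha z$ at $\infty$ and $f\sim-\mu(\{0\})/z$ at $0$. On the rest of $\partial Q$ we have $|h|\ge4$. So $f$ maps $Q\cap\{|h|<4\}$ properly and injectively to the strip $\{|v|<4\}$, and hence biholomorphically onto it. This proves the claim.

Theorem 3 now embeds $D_K$ as a bigraph of bounded curvature.

At an isolated point of $K$, the function $f$ has a simple pole, so Lemma 2.4 applies. The corresponding geodesic lies in $\partial\widehat\Omega$. Since $F$ embeds the disc in $\widehat\Omega$ preserving orientation, these geodesics have the cyclic order of $K$.

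For (3), the necks have curvature at most $\kappa_4<1$. They are therefore quasi-geodesics, each with two distinct ideal endpoints, and each $C_\Gamma$ contains a half-plane. Two distinct components of $K$ are separated by an arc in $R$ joining two distinct necks. Extend the $F$-image of this arc by rays inside the two sets $C_\Gamma$, ending at interior points of the ideal boundaries of those half-planes. The result is a crosscut of $\overline{\mathbb H^2}$.

The closure of $F(R)$ meets this crosscut only in the image of the original arc, which lies in $\widehat\Omega$. The projections of the limit sets miss $\widehat\Omega$. So the two limit sets project to opposite open sides of the crosscut. ∎

### Proof of Theorem 2: necessity

Let $\Sigma$ be a bigraph of genus zero. By symmetry, its tangent planes at height zero are vertical or horizontal. A horizontal one would force $\Sigma$ to be the slice $t=0$. So $\Sigma$ is a realization of the half surface $R=\Sigma\cap\{t\ge0\}$. The projection $F$ is injective on $R$.

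We need one observation. *If $U\subset\mathbb H^2$ is bounded and open, and $h$ is bounded on the part of $\Sigma$ over $\partial U$, then the part of $\Sigma$ over $\overline U$ is compact.* Otherwise choose a point over $U$ at a very large height $c$, fix $o\in\mathbb H^2$, and consider
$$\cosh\operatorname{dist}(F,o)-\tfrac14(h-c)^2.$$
This function is positive at the chosen point and negative over $\partial U$. By properness it has an interior maximum. But its Laplacian is at least $\frac12$.

Suppose first that no neck is closed. Let $U$ be the inside of a Jordan curve in $F(R^\circ)$. The necks are unbounded and miss this curve, so they miss $\overline U$. By the observation, $F(R^\circ)\cap\overline U$ is compact. It is also open in $\overline U$, so it equals $\overline U$. Thus $R$ is simply connected, and Lemma 2.1 gives $\Sigma\cong D_K$. If $K$ were a single point, $w$ would map $\Sigma$ biholomorphically onto $\mathbb C$. Lemma 2.3(a) would then give $\omega\equiv0$, a contradiction.

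Suppose now that some neck is closed. It separates $\Sigma$, because the genus is zero, so it is the only neck. Let $C$ be the closed disc it bounds in $\mathbb H^2$. Since $\Sigma$ is not compact, the observation shows that $F(R^\circ)$ lies outside $C$. The preceding argument shows that the open set $F(R)\cup C$ is simply connected. Hence $\Sigma$ is an annulus. Every annulus is conformally $D_K$ for some $K$ with two components. ∎

## 6. Closing a neck

Handles correspond to closed necks, and each closed neck creates a period problem. The lemma in this section solves it without any information about the rest of the surface.

Fix $T\in(T_0,\pi/2)$ and put
$$W=W_T,\qquad\kappa=\kappa_T>1,\qquad k=\sqrt{\kappa^2-1},\qquad L=2\pi/k.$$
Thus $L$ is the length of a hyperbolic circle of curvature $\kappa$. For $p\in\mathbb R^3$, define $f_p$ by $f_p(0)=0$ and
$$f_p'=1+q_p,\qquad q_p(z)=p_0+p_1\cos kz+p_2\sin kz.$$

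Write $z=s+iy$. For small $p$, the map $w=f_p(z)$ embeds $(\mathbb R/L\mathbb Z)\times[0,T]$ in the half-cylinder
$$\mathcal C_p=\big(\mathbb R/(1+p_0)L\mathbb Z\big)\times[0,\infty).$$
The image of $y=T$ is a graph over $x$ with heights in $(T_0,\pi/2)$. We call it the *top curve*. Let $A_p$ be the region strictly below it.

Let $\omega\ge0$ satisfy (1) on $A_p$ and vanish on the neck. By (3), the frame $\Phi=(F,e_1,e_2)$ along the neck satisfies
$$\Phi'=\Phi\,\big(f_p'(s)J_1+\omega_y(s,0)J_2\big),\qquad\Phi(0)=I.$$
Here $J_1$ and $J_2$ are the unit infinitesimal translation and rotation in $\mathfrak{so}(2,1)$ determined by (3). We call $\Phi(L)$ the *holonomy*.

**Lemma 6.1.** *There is a linear isomorphism $\Lambda:\mathbb R^3\to\mathfrak{so}(2,1)$ such that, for every sufficiently small $r>0$, there is an $m$ with the following property. If $|p|\le r$ and $\omega$ is as above, with $\liminf\omega\ge m$ at the top curve, then*
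$$\Phi(L)=\exp\Lambda(p+e)\quad\text{for some }|e|\le r.$$
*If moreover $\Phi(L)=I$, the neck is mapped to an embedded closed curve.*

*Proof.* In the coordinate $z$, the equation is $\Delta\omega=|f_p'|^2\sigma(\omega)$. We have $|\log|f_p'||\le cr$ for a constant $c$. We also have $\sigma(a+b)\ge e^{2b}\sigma(a)$ for $a,b\ge0$. Hence $W_{T'}+cr$ is a supersolution for $T'<T$, and $W_{T''}-cr$ is a subsolution for $T''>T$.

Choose $T''>T$ with $W-W_{T''}\le r$ on $[0,T-r]$, and set $m=W_{T''}(T)$. Comparison, followed by $T'\uparrow T$, gives
$$|\omega-W|\le(c+1)r\qquad\text{for }0\le y\le T-r.\tag{5}$$

Take any sequence of such data $(r_n,p_n,\omega_n)$ with $r_n\to0$. Pass to a subsequence with $p_n/r_n\to p$. By (5), odd reflection and interior estimates, a further subsequence of $(\omega_n-W)/r_n$ converges locally in $C^1$ on $0\le y<T$. The limit $\psi$ is bounded, vanishes at $y=0$, and satisfies
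$$\Delta\psi-\cosh(2W)\,\psi=\sinh(2W)\,\big[p_0+\cosh(ky)(p_1\cos ks+p_2\sin ks)\big].$$

We separate variables. A bounded solution of
$$\phi''=(j^2k^2+\cosh2W)\phi,\qquad\phi(0)=0,$$
on $[0,T)$ is zero. Indeed, if $\phi'(0)>0$, then $\phi$ is positive and increasing. Since $\cosh2W\ge W''$, we get $\phi''\ge\varepsilon W''$ near $T$ for some $\varepsilon>0$, so $\phi$ is unbounded.

For $j=0,1$, let $\phi_j$ be the bounded solution of
$$\phi_j''-(j^2k^2+\cosh2W)\phi_j=-\sinh(2W)\cosh(jky),\qquad\phi_j(0)=0.$$
It exists between the subsolution $0$ and the supersolution $\cosh kT$. In particular $b_j:=\phi_j'(0)\ge0$. Uniqueness for each Fourier coefficient gives
$$\psi=-p_0\phi_0(y)-(p_1\cos ks+p_2\sin ks)\phi_1(y).$$

Put $B=J_1+\kappa J_2$. The unperturbed frame is $e^{sB}$, and $e^{LB}=I$. Variation of constants gives
$$\frac{\Phi_n(L)-I}{r_n}\longrightarrow\Lambda p:=\int_0^L\operatorname{Ad}(e^{sB})\big[q_pB+(\psi_y(s,0)-\kappa q_p)J_2\big]\,ds.$$

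For the invariant form $\frac12\operatorname{tr}$, the elements $J_1$ and $J_2$ are orthogonal, with squared norms $1$ and $-1$. So $J_2=(\kappa/k^2)B+J^\perp$ with $0\ne J^\perp\perp B$. The map $\operatorname{Ad}(e^{sB})$ fixes $B$ and rotates the plane $B^\perp$ through the angle $ks$. Let $\widetilde J^\perp$ be the image of $J^\perp$ after a quarter turn. Then
$$\Lambda p=L\Big(1-\frac{\kappa(b_0+\kappa)}{k^2}\Big)p_0B-\frac L2(b_1+\kappa)\big(p_1J^\perp+p_2\widetilde J^\perp\big).$$
Since $\kappa^2>k^2$ and $b_0,b_1\ge0$, the map $\Lambda$ is invertible.

The sequence was arbitrary. Hence $\log\Phi(L)=\Lambda p+o(r)$, uniformly over all allowed $(p,\omega)$. Finally, $\Phi$ is uniformly close to $e^{sB}$. So if the neck closes up, it is $C^1$-close to a circle traversed once, and it is embedded. ∎

Fix such $r$ and $m$, with $r$ so small that $\exp\circ\Lambda$ is a chart on $|p|\le2r$.

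## 7. Proof of Theorem 1

The case where $S$ is a disc follows from Theorem 2, with $K$ an arc. Assume from now on that $S$ is not a disc.

### Sheets and blocks

We build a half surface, with $h=v$, from three kinds of flat *sheets*:
$$\Pi=\{v\ge0\},\qquad\Pi'=\{v>\tfrac12\},\qquad\mathcal C_p.$$
A *ray* is a set $\{x\}\times[v_0,\infty)$ in a sheet. To *attach* two surfaces along rays starting at the same height, cut along both rays and glue the banks crosswise, preserving heights. The common tip becomes a cone point of angle $4\pi$, that is, a simple zero of $dw$. The two cut surfaces meet along a line, so the new fundamental group is the free product of the old ones.

Let $\psi_0(d)=\frac14\log(1/d)+d-1$. Choose $\varepsilon\in(0,\frac14)$ with $\psi_0(\varepsilon)\ge m$. Choose $N\ge2$ so large that, for all $|p|\le r$, the $N$ points $f_p(jL/N+iT)$ cut the top curve into arcs of length less than $\varepsilon$.

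A **block** with parameter $p$ is obtained from $\mathcal C_p$ by attaching one *outer sheet* along the ray above each of these $N$ points. In the outer sheet we use a ray on $x=0$. We write $\mathcal B(p)$ for the block whose outer sheets are copies of $\Pi$, and $\mathcal B'(p)$ for the block whose outer sheets are copies of $\Pi'$.

Call an end of a double *standard* if it has the form required in Lemma 2.4 and contains a quadrant $\{x\ge c\}$ of a copy of $\Pi$.

The double of $\Pi$ has one standard end. The double of $\mathcal B(p)$ has $N$ standard ends. The upper half of each consists of the left part of one outer sheet, a vertical strip of $\mathcal C_p$, and the right part of the next outer sheet. This double has Euler characteristic $-N$, so it has genus one. The block $\mathcal B'(p)$ is a half-open annulus.

In the quadrant of a standard end, take a ray $\{c\}\times[2,\infty)$, where $c$ is a large integer. We use three moves.

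- **Move I.** Attach a copy of $\Pi$ along its ray $\{0\}\times[2,\infty)$. In the double, this replaces the end by a genus zero piece with two standard ends.
- **Move II.** Attach $\mathcal B(p)$ along the ray $\{1\}\times[2,\infty)$ of one outer sheet. This replaces the end by a genus one piece with $N+1$ standard ends.
- **Move III.** Attach $\mathcal B'(p)$ in the same way. Topologically, this removes an open disc from $R$ near the ray. It adds a handle to the double without changing the set of ends. The affected end is no longer standard.

For Moves I and II, the two ends being joined exchange their right parts and remain standard. The genus follows because attaching lowers the total Euler characteristic of the doubles by $2$.

### Prescribing the topology

For now, give every block the parameter $0$. Regard the end space $E$ of $S$ as a closed subset of $\{0,1\}^{\mathbb N}$.

Start with $R_0=\Pi$. Using Moves I and II, we construct half surfaces $R_n$ with doubles $M_n$. At each stage we keep a partition of $E$ into nonempty clopen pieces, one for each end of $M_n$. A move on an end splits its piece into $2$ or $N+1$ pieces.

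If $S$ has finite genus $g$ and $E$ is infinite, begin with $g$ Moves II on infinite pieces. In all cases, continue in rounds. In each round, split every piece with more than one point according to the first coordinate that is not constant on it. If the piece is infinite and meets $E_g$, split an infinite half further into $N$ pieces and use Move II. Otherwise use Move I. The diameters of the pieces tend to zero.

Before modifying $M_n$, choose a compact symmetric set $Q_n\subset M_n$ whose complement consists of standard neighbourhoods of the ends. We require $Q_n$ to contain:

- the flat ball of radius $n$ about a fixed base point;
- the support of a function that equals $1$ on $Q_{n-1}$ and has Dirichlet energy less than $1/n$ (for $n\ge1$).

This is possible because $M_n$ is a finitely punctured compact surface. Make the next move outside $Q_n$.

The resulting double is $\bigcup Q_n$, or the last $M_n$ if the process stops. It is parabolic by the energy condition. Its end space is the inverse limit of the partitions, which is $E$. Its isolated ends are standard. Its nonplanar ends are the points of $E_g$ that are not isolated in $E$.

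Finally, in each isolated end that belongs to $E_g$, perform Move III along the rays $x=c,c+1,\dots$. If $S$ has finite type and genus $g$, perform $g$ such moves in one end instead. By [Ri], the double is now homeomorphic to $S$.

If $S$ has infinite type, no annular end is affected by Move III. If $S$ has infinitely many ends and all its isolated ends are annular, Move III is not used at all.

### Solving all period problems

Now give each block $b$ its own parameter $p^b$, with $|p^b|\le r$. Write $\mathbf p=(p^b)$, and let $R(\mathbf p)$ be the resulting half surface. All rays start above height $T_0$, so $R(\mathbf p)$ has collars of height $T_0$. Let $\omega_{\mathbf p}$ be its complete solution. It is nonzero because $Z\ne\emptyset$.

**Claim 1.** *$\omega_{\mathbf p}\ge m$ on the top curve of every block.*

Let $d$ be the flat distance to the set of the $N$ cone points on that curve. The set $\{d\le\frac14\}$ is compact and lies between heights $\frac34$ and $2$. It contains no other cone points.

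On $(0,\frac14]$, the function $\psi_0$ is decreasing, $\psi_0(\frac14)<0$, and
$$\psi_0''+\psi_0'/d=1/d\ge\sigma(\psi_0).$$
At the cone points, $\omega_{\mathbf p}=\frac12\log(1/d)+O(1)$. So if $\omega_{\mathbf p}-\psi_0(d)$ were negative somewhere on this set, it would have a negative minimum at a point with $0<d<\frac14$.

A shortest path from that point to the cone points is a straight segment. The lengths of nearby segments to the same cone point define a smooth Euclidean distance function $\tilde d\ge d$, with equality at the minimum point. Then $\omega_{\mathbf p}-\psi_0(\tilde d)$ also has a negative local minimum there. But its Laplacian at that point is at most $\sigma(\omega_{\mathbf p})-\sigma(\psi_0)<0$, a contradiction.

Thus $\omega_{\mathbf p}\ge\psi_0(d)$. On the top curve $d<\varepsilon$, and the claim follows.

By Lemma 6.1, the holonomy of the block $b$ is $\exp\Lambda(p^b+e^b(\mathbf p))$, with $|e^b(\mathbf p)|\le r$.

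**Claim 2.** *Each $e^b$ is continuous in the product topology.*

Moving the rays with the parameter identifies the block of parameter $0$ with the block of parameter $p$. We can take these diffeomorphisms to depend smoothly on $p$, to be translations near the cone points, and to be uniformly bi-Lipschitz for the flat metrics. We can also take them to be the identity on the outer sheets away from the tips of the $N$ rays. Using the same identifications for all blocks identifies $R(\mathbf 0)$ with $R(\mathbf p)$.

Let $\mathbf p_n\to\mathbf p$. The flat metrics then converge smoothly on compact sets. Lemma 2.3(a) bounds $\omega_{\mathbf p_n}$ locally away from the cone points. Comparison for (2) on a small coordinate disc then bounds $u$ near each cone point. So every subsequence has a further subsequence that converges smoothly to a solution $\omega$ on $R(\mathbf p)$.

We check that $\omega$ is complete. Apply the comparison statement of Proposition 3.1 to the strip $\frac12<v\le1$ in a copy of $\Pi'$. This strip is closed in $R(\mathbf p_n)$, so on it
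$$\omega_{\mathbf p_n}\ge W_{1/2}(1-v).$$
The inequality passes to $\omega$. Hence a path of finite $g_\omega$-length stays away from the lower edges of the sheets $\Pi'$. It meets only finitely many sheets, because distinct rays in a sheet are a uniform distance apart. It also has finite flat length. Therefore it stays in a compact set.

By uniqueness, $\omega=\omega_{\mathbf p}$. This proves the claim.

The map $\mathbf p\mapsto(-e^b(\mathbf p))_b$ is thus a continuous self-map of a product of closed balls. By the Schauder–Tychonoff theorem, it has a fixed point $\mathbf p$. For this $\mathbf p$, every closed neck has trivial holonomy.

### Conclusion

Realize $\omega_{\mathbf p}$ on the universal cover of $R(\mathbf p)$. By the uniqueness in Lemma 2.2, the deck group acts on $F$ through isometries of $\mathbb H^2$. The closed necks normally generate $\pi_1(R(\mathbf p))$, and they act trivially. So the realization descends to $R(\mathbf p)$.

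The closed necks are embedded by Lemma 6.1. Every other neck is the border of a copy of $\Pi$. That sheet has at most one ray starting below height $2$, and this ray starts above height $T_0$. By Lemmas 2.3(c) and 4.1, the neck is properly embedded.

Proposition 4.2 now gives a bigraph homeomorphic to $S$. It has bounded curvature by Proposition 3.1. Changing the parameters changes only the widths of the strips in a standard end, so standard ends remain standard. They are vertical planar by Lemma 2.4.

If Move III was not used, the double of $R(\mathbf 0)$ is parabolic. The identification in Claim 2 is quasiconformal, so the double of $R(\mathbf p)$ is parabolic too. ∎

## References

[BS] F. Bonsante, A. Seppi, *Spacelike convex surfaces with prescribed curvature in (2+1)-Minkowski space*, arXiv:1505.06748.

[C] B. Coskunuzer, *Minimal surfaces with arbitrary topology in $\mathbb H^2\times\mathbb R$*, Algebr. Geom. Topol. 21 (2021); arXiv:1404.0214.

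[CM] J. Castro-Infantes, J. M. Manzano, *Genus one minimal $k$-noids and saddle towers in $\mathbb H^2\times\mathbb R$*, arXiv:2001.07028.

[CR] J. Castro-Infantes, M. Rodríguez, *Minimal surfaces in $\mathbb H^2\times\mathbb R$ with finite total curvature and embedded ends*, arXiv:2609.07885.

[CT] H. I. Choi, A. Treibergs, *Gauss maps of spacelike constant mean curvature hypersurfaces of Minkowski space*, J. Differential Geom. 32 (1990).

[HST] L. Hauswirth, R. Sa Earp, E. Toubiana, *Associate and conjugate minimal immersions in $M\times\mathbb R$*, Tohoku Math. J. 60 (2008); arXiv:math/0512112.

[MMR] F. Martín, R. Mazzeo, M. M. Rodríguez, *Minimal surfaces with positive genus and finite total curvature in $\mathbb H^2\times\mathbb R$*, Geom. Topol. 18 (2014); arXiv:1208.5253.

[MR] F. Martín, M. M. Rodríguez, *Non-simply connected minimal planar domains in $\mathbb H^2\times\mathbb R$*, Trans. Amer. Math. Soc. 365 (2013); arXiv:1106.4596.

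[R] M. M. Rodríguez, *Minimal surfaces with limit ends in $\mathbb H^2\times\mathbb R$*, arXiv:1009.3524.

[Ri] I. Richards, *On the classification of noncompact surfaces*, Trans. Amer. Math. Soc. 106 (1963).

[RST] H. Rosenberg, R. Souam, E. Toubiana, *General curvature estimates for stable $H$-surfaces in 3-manifolds and applications*, J. Differential Geom. 84 (2010).

[W] T. Y. H. Wan, *Constant mean curvature surface, harmonic maps, and universal Teichmüller space*, J. Differential Geom. 35 (1992).
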